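\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{ques}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[A tower of homology spheres with uniform spectral gap]{A tower of hyperbolic integer homology spheres with uniform spectral gap for coexact 1-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abdurrahman, Adve, Giri, Lowe and Zung proved that there are infinitely many hyperbolic integer homology 3-spheres whose coexact 1-form spectra are uniformly bounded away from zero. We give a short proof in which all the examples cover one manifold. The fundamental group of this manifold maps, with perfect kernel, onto the free product of two binary icosahedral groups. Both the homology of the covers and their spectral gap are read off from this free product. No uniform model for hyperbolic metrics is needed, and the examples form a tower.
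\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a closed Riemannian manifold $M$, let $\lambda_1^*(M)$ be the least eigenvalue of the Hodge Laplacian on coexact 1-forms. When $M$ is a rational homology 3-sphere, every closed 2-form has a primitive, and $\lambda_1^*(M)^{-1/2}$ is the best constant with which a primitive can be bounded in $L^2$.

Lin and Lipnowski \cite{LL22} showed that a hyperbolic rational homology sphere with large $\lambda_1^*$ has no irreducible Seiberg--Witten solutions. They asked whether $\lambda_1^*$ can stay away from zero along an infinite family of hyperbolic rational homology spheres. The main theorem of Abdurrahman--Adve--Giri--Lowe--Zung \cite{AAGLZ} says that it can, even along a family of \emph{integer} homology spheres. We reprove their theorem in the following stronger form.

\begin{thm}\label{thm:main}
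There is a tower of 120-sheeted covers
\[
\cdots\to M_2\to M_1\to M_0
\]
of closed hyperbolic integer homology 3-spheres with $\inf_i\lambda_1^*(M_i)>0$. In particular, infinitely many distinct hyperbolic integer homology 3-spheres share a positive lower bound for the coexact 1-form spectrum.
\end{thm}

Other covers of $M_0$ give a second result of \cite{AAGLZ} with almost no extra work. Here the manifolds are not required to be homology spheres.

\begin{thm}\label{thm:expander}
The manifold $M_0$ has connected finite covers of unbounded degree on which both $\lambda_1^*$ and the first positive eigenvalue on functions are uniformly bounded away from zero.
\end{thm}

\subsection{Relation to other work}
The proof in \cite{AAGLZ} has three parts. Blocks with prescribed homology are made by Dehn surgery and glued in long chains by high powers of a pseudo-Anosov map. The hyperbolic metrics on the chains are controlled by the uniform bilipschitz models of Brock--Minsky--Namazi--Souto \cite{BMNS}. Finally, a 2-form is cut into pieces, and each piece is given a bounded, compactly supported primitive.

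In our proof only one manifold has to be hyperbolized, and nothing about its metric needs to be known. This removes the model theorem. The cutting and filling are replaced by an exact sequence in cohomology. The substantial results quoted in the proof of Theorem~\ref{thm:main} are Thurston's theorem for Haken manifolds and Myers's results on excellent manifolds, and neither involves any uniformity. We do not treat the results of \cite{AAGLZ} on tame limits and torsion growth.

Covers of a fixed manifold have been used for this problem before. A variant in \cite[Section 5.1]{AAGLZ} repeatedly unfolds a homology $\mathbb{RP}^3\#\mathbb{RP}^3$. Lin and Lipnowski \cite{LL26} take quotients of cyclic covers of a mapping torus by free involutions, and study them through twisted forms on the mapping torus. Their argument is short and gives explicit gaps and arithmetic examples, which ours does not. Both constructions, however, produce manifolds with connected double covers, so neither gives integer homology spheres. We keep the idea of unfolding and replace $\mathbb{RP}^3$ by the Poincar\'e sphere. Single covers of homology spheres pulled back from the Poincar\'e sphere were studied by Luft and Sjerve \cite{LS}.

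Two further ingredients have precedents. Proposition~\ref{prop:base} below is not new: it also follows from Kawauchi's imitation theory \cite{Kaw1,Kaw2}. We prove it directly by exchanging a handlebody for a homology handlebody, in the spirit of Myers \cite{Mye83}. The device of obtaining an estimate for all finite covers from the cohomology of one direct sum of representations is used by Bader and Sauer \cite[Section 2.2]{BS}, for Kazhdan groups and $L^1$ norms.

\subsection{Organization}
Section~\ref{sec:heur} describes the idea, and Section~\ref{sec:prelim} states the 3-manifold results that we quote. The tower is built in Section~\ref{sec:construction}, and the covers for Theorem~\ref{thm:expander} in Section~\ref{sec:variant}. Section~\ref{sec:analytic} contains a lemma on twisted cohomology, from which the spectral gap is deduced in Section~\ref{sec:proof}. Section~\ref{sec:questions} closes with remarks.

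\section{Heuristics}\label{sec:heur}

This section is motivation only. Let $P$ be the Poincar\'e homology sphere, and forget hyperbolicity for a moment. Unwrapping one summand of $P\#P$ gives a 120-sheeted cover that is a connected sum of 120 copies of $P$. This can be repeated forever, so $P\#P$ has a tower of covers by integer homology spheres.

In any finite cover of $P\#P$, a closed 2-form is exact precisely when it integrates to zero over each lift of the connected sum sphere. One expects the same criterion for square-integrable forms and primitives on a disjoint union of infinitely many covers. If so, the gaps cannot tend to zero. Otherwise we could assemble an exact square-integrable 2-form on such a union with no square-integrable primitive.

All of this concerns only the homology of covers. It is therefore enough to find a hyperbolic manifold with a family of covers homologically indistinguishable from those of $P\#P$.

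\section{Preliminaries on hyperbolic 3-manifolds}\label{sec:prelim}

A compact connected orientable 3-manifold other than the ball is \emph{excellent} if it is irreducible, its boundary is incompressible, and every properly embedded incompressible annulus or torus in it is boundary-parallel.

\begin{thm}[Myers {\cite[Theorem 1.1]{Mye93}}]\label{thm:myers}
Let $Z$ be a compact connected orientable 3-manifold. Let $J\subset Z$ be a nonempty compact properly embedded 1-manifold that meets each 2-sphere in $\partial Z$ in at least two points. Then $J$ is homotopic rel $\partial J$ to a properly embedded 1-manifold with excellent exterior.
\end{thm}

We use Thurston's hyperbolization theorem in the following standard form.

\begin{thm}\label{thm:thurston}
Let $Y$ and $E$ be excellent 3-manifolds, each bounded by a connected surface of genus two. Any closed manifold obtained by gluing $\partial E$ to $\partial Y$ is hyperbolic.
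\end{thm}

\begin{proof}
The gluing surface is incompressible, and the union is excellent by Myers's gluing lemma \cite[Section 2]{Mye93}. A closed Haken manifold with no incompressible torus is hyperbolic or Seifert fibered \cite{Thu,Kap}. In a Seifert fibered space, a two-sided incompressible surface of genus two cuts the manifold into $I$-bundles \cite[Theorem VI.34]{Jac}. These contain essential annuli, whereas $Y$ and $E$ do not.
\end{proof}

\section{Construction}\label{sec:construction}

In this section homology has integer coefficients. Recall that a group is \emph{perfect} if its abelianization is trivial.

\subsection{The base manifold}

\begin{prop}\label{prop:base}
For every closed connected orientable 3-manifold $X$, there are a closed orientable hyperbolic 3-manifold $N$ and a surjection $\varphi\colon\pi_1(N)\to\pi_1(X)$ with perfect kernel.
\end{prop}

\begin{proof}
Remove the interior of a ball $D$ from $X$, and apply Theorem~\ref{thm:myers} to two disjoint boundary-parallel arcs in what remains. The union of $D$ and a regular neighborhood of the resulting arcs is a genus two handlebody $V\subset X$ with excellent exterior $Y$. Both arcs are homotopic rel endpoints into $D$, so $\pi_1(V)\to\pi_1(X)$ is trivial. The same construction in $S^3$ gives a genus two handlebody $V'\subset S^3$ with excellent exterior $E$.

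By Mayer--Vietoris, $H_1(\partial E)\cong H_1(E)\oplus H_1(V')$. Thus $H_1(\partial E)\to H_1(E)$ is onto, and its kernel is a Lagrangian direct summand. The map $H_1(\partial V)\to H_1(V)$ is also onto, with kernel a Lagrangian summand $L$. A basis of a Lagrangian summand extends to a symplectic basis, and every element of $\mathrm{Sp}_4(\Z)$ is induced by a diffeomorphism \cite[Theorem 6.4]{FM}. So some diffeomorphism $h\colon\partial E\to\partial V$ matches the two kernels. Put
\[
N=Y\cup_h E.
\]
This manifold is orientable, and it is hyperbolic by Theorem~\ref{thm:thurston}.

Let $G=\pi_1(X)$. The preimage of $V$ in the universal cover $\widetilde X$ is a disjoint union of copies of $V$, permuted freely and transitively by $G$. Their exterior $\widetilde Y$ is connected. Replace each copy of $V$ by a copy of $E$, attached by $h$. The result is a connected regular cover $\widehat N\to N$ with deck group $G$. It defines a surjection $\varphi\colon\pi_1(N)\to G$ with kernel $\pi_1(\widehat N)$.

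Both $\widetilde X$ and $\widehat N$ are obtained from $\widetilde Y$ by attaching one piece along each boundary component. In both cases the first homology of that component surjects onto that of the piece, and the kernel is the corresponding copy $L_g$ of $L$. Hence Mayer--Vietoris gives
\[
H_1(\widehat N)\;\cong\;H_1(\widetilde Y)\Big/\sum_{g\in G}\operatorname{im}(L_g)\;\cong\;H_1(\widetilde X)=0.\qedhere
\]
\end{proof}

\subsection{The tower}\label{sec:tower}
The binary icosahedral group $\Pi=\pi_1(P)$ is perfect of order 120. Apply Proposition~\ref{prop:base} to $X=P\#P$. We obtain a closed orientable hyperbolic 3-manifold $N$ and a surjection
\[
\varphi\colon\pi_1(N)\to G=\Pi*\Pi
\]
with perfect kernel. For a finite index subgroup $H\le G$, let $N_H$ be the cover of $N$ with fundamental group $\varphi^{-1}(H)$, carrying the pulled back metric.

Set $G_0=G$. Suppose that $G_i$ is a free product of at least two copies of $\Pi$, and write $G_i=\Pi*R$. Let $G_{i+1}$ be the kernel of the retraction $G_i\to\Pi$ that kills $R$. It has index 120, and it is the free product of the conjugates $gRg^{-1}$ for $g\in\Pi$. So it is again a free product of at least two copies of $\Pi$, and the process continues. Put $M_i=N_{G_i}$.

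\begin{lem}\label{lem:tower}
The $M_i$ are pairwise distinct hyperbolic integer homology spheres.
\end{lem}

\begin{proof}
Each $G_i$ is generated by perfect subgroups, so it is perfect. The commutator subgroup of $\pi_1(M_i)=\varphi^{-1}(G_i)$ therefore maps onto $G_i$. It also contains the perfect group $\ker\varphi$, so it is all of $\pi_1(M_i)$. Thus $H_1(M_i)=0$, and $M_i$ is a homology sphere by Poincar\'e duality. Since $\vol(M_i)=120^i\vol(N)$, no two are isometric, and by Mostow rigidity no two are homeomorphic.
\end{proof}

\section{A variant of the construction}\label{sec:variant}

This section is needed only for Theorem~\ref{thm:expander}. The kernel $F$ of $G\to\Pi\times\Pi$ is free of rank $119^2$, so it surjects onto $\SL_3(\Z)$. For each prime $p$, let $F_p$ be the kernel of the resulting surjection $F\to\SL_3(\Z/p)$.

Because $\SL_3(\Z)$ has property (T), the Cayley graphs of these quotients, taken with respect to a fixed finite generating set of $\pi_1(N_F)$, are expanders \cite[Section 3.3]{Lub}. Brooks \cite{Bro} showed that a family of finite covers of a closed manifold has a uniform gap on functions exactly when the associated coset graphs are expanders. So the first positive eigenvalue on functions of $N_{F_p}$ is bounded below by a positive constant independent of $p$.

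\section{Analytic preliminaries: twisted coefficients}\label{sec:analytic}

From now on, $N$ may be any closed connected Riemannian manifold with a surjection
\[
\varphi\colon\pi_1(N)\to G=A*B,\qquad A,B\text{ finite},\qquad \ker\varphi\text{ perfect}.
\]
The covers $N_H$ are defined as before. By a \emph{module} we mean a real vector space $U$, of any dimension and with no topology, on which $G$ acts linearly. Through $\varphi$ it defines a local system on $N$. We recall three standard facts.

\begin{enumerate}
\item[(a)] $H^1(N;U)$ is the space of crossed homomorphisms $\pi_1(N)\to U$ modulo the principal ones.

\item[(b)] The functor $H^*(N;-)$ takes short exact sequences to long exact sequences and commutes with direct products. Both statements are clear from the cochain complex of a triangulation.

\item[(c)] If $U$ is a Hilbert space on which $G$ acts isometrically, then $H^*(N;U)$ is the cohomology of the complex of smooth forms with values in the associated flat bundle. This identification is natural for bounded equivariant maps.
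\end{enumerate}

Fact (c) is de Rham's theorem, and its usual proof \cite[Chapter 5]{War} applies in infinite dimensions. The homotopy formula of the Poincar\'e lemma holds for Hilbert space valued forms, and partitions of unity act on such forms. So they give a fine resolution of the local system.

\begin{lem}\label{lem:injective}
For every inclusion of modules $U\subset W$, the map $H^2(N;U)\to H^2(N;W)$ is injective.
\end{lem}

\begin{proof}
Let $Q=W/U$. By the exact sequence
\[
H^1(N;W)\to H^1(N;Q)\to H^2(N;U)\to H^2(N;W),
\]
it suffices to lift each crossed homomorphism $c\colon\pi_1(N)\to Q$ to $W$.

The perfect group $\ker\varphi$ acts trivially on $Q$, so $c$ restricts to a homomorphism on it, and this homomorphism is zero. Hence $c$ descends to $G$. Let $q_A$ be the average of $c$ over $A$. Averaging the identity $c(aa')=c(a)+a\,c(a')$ over $a'\in A$ gives $c(a)=q_A-aq_A$ for $a\in A$. Likewise $c(b)=q_B-bq_B$ for $b\in B$.

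Lift $q_A,q_B$ to $w_A,w_B\in W$. The formulas
\[
\tilde c(a)=w_A-aw_A,\qquad \tilde c(b)=w_B-bw_B
\]
define crossed homomorphisms on $A$ and on $B$. A crossed homomorphism is the same as a splitting of $W\rtimes G\to G$, so they extend to a crossed homomorphism $\tilde c$ on the free product $G$. Modulo $U$, it agrees with $c$ on $A\cup B$, and hence everywhere. Then $\tilde c\circ\varphi$ is the required lift.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{prop}\label{prop:gap}
For $N$ and $G$ as in Section~\ref{sec:analytic}, we have $\inf_H\lambda_1^*(N_H)>0$, where $H$ ranges over all finite index subgroups of $G$.
\end{prop}

\begin{proof}
Suppose not. Then for each $j\ge1$ there is a cover $p_j\colon N_j\to N$ of this type with a coexact eigenform $\omega_j$ of $L^2$ norm one and eigenvalue $\lambda_j\le2^{-j}$. The 2-forms $\alpha_j=d\omega_j$ satisfy
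\[
\Delta\alpha_j=\lambda_j\alpha_j,\qquad \norm{\alpha_j}_{L^2}^2=\lambda_j .
\]
Let $U_j$ be the space of real functions on a fiber of $p_j$, with the $\ell^2$ norm. Monodromy makes it a module. Forms on $N_j$ are the same as $U_j$-valued forms on $N$, and this identification preserves $d$ and the $L^2$ norm. Let $U$ be the Hilbert direct sum of the $U_j$. It is a submodule of $W=\prod_jU_j$.

\emph{Step 1. The sequence $\alpha=(\alpha_j)$ is a smooth closed $U$-valued 2-form on $N$.}
Take concentric embedded balls $D\Subset D'$ in $N$. Over $D'$, the coordinates of $\alpha$ are the forms $\sigma^*\alpha_j$, where $j\ge1$ and $\sigma$ runs over the sections of $p_j$ on $D'$. Each is an eigenform of the Laplacian of $D'$ with eigenvalue in $[0,1]$. Interior elliptic estimates therefore give constants $C_k$, depending only on $k$, $D$ and $D'$, such that
\[
\sum_{j,\sigma}\norm{\sigma^*\alpha_j}_{C^k(D)}^2
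\le C_k\sum_{j,\sigma}\norm{\sigma^*\alpha_j}_{L^2(D')}^2
\le C_k\sum_j\lambda_j<\infty .
\]
So the truncations $(\alpha_1,\dots,\alpha_n,0,\dots)$ converge as $U$-valued forms in $C^k(D)$ for every $k$. Their limit $\alpha$ is smooth and closed.

\emph{Step 2. The form $\alpha$ is exact.}
By (b) and (c), the image of $[\alpha]\in H^2(N;U)$ in
\[
H^2(N;W)=\prod_jH^2(N;U_j)=\prod_jH^2(N_j;\R)
\]
is $([d\omega_j])_j=0$. By Lemma~\ref{lem:injective}, $[\alpha]=0$. Thus $\alpha=d\beta$ for a smooth $U$-valued 1-form $\beta=(\beta_j)$. As $N$ is compact,
\begin{equation}\label{eq:sum}
\sum_j\norm{\beta_j}_{L^2(N_j)}^2=\int_N|\beta|^2<\infty .
\end{equation}

\emph{Step 3. The contradiction.}
The form $\beta_j-\omega_j$ on $N_j$ is closed, so it is orthogonal to the coexact form $\omega_j$. Hence $\norm{\beta_j}_{L^2}\ge\norm{\omega_j}_{L^2}=1$ for every $j$, which contradicts \eqref{eq:sum}.
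\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:expander}]
The manifold $N=M_0$ of Section~\ref{sec:tower} satisfies the hypotheses of Proposition~\ref{prop:gap}, with $A=B=\Pi$. Applying the proposition to the subgroups $G_i$ and using Lemma~\ref{lem:tower} proves Theorem~\ref{thm:main}. Applying it to the subgroups $F_p$ of Section~\ref{sec:variant} proves Theorem~\ref{thm:expander}.
\end{proof}

\section{Questions and remarks}\label{sec:questions}

Every $\pi_1(M_i)$ contains the nontrivial normal subgroup $\ker\varphi$ of $\pi_1(M_0)$. So the tower is not cofinal, and its injectivity radii are bounded above uniformly at all points. Such a bound is necessary for a uniform gap; see \cite[Section 2]{AAGLZ}.

Our argument gives no numerical value for the gap, and it says nothing about the arithmetic of $M_0$. It does, however, reduce the following problem to finding one manifold.

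\begin{ques}
Is there a closed arithmetic hyperbolic 3-manifold whose fundamental group surjects onto $\Pi*\Pi$ with perfect kernel?
\end{ques}

By Lemma~\ref{lem:tower} and Proposition~\ref{prop:gap}, one such manifold would give infinitely many arithmetic integer homology spheres with a uniform coexact spectral gap.

\end{document}
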